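\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmM}{Main Theorem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\e}{\varepsilon}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\setcounter{tocdepth}{1}

\title[Divisorial Zariski decomposition and Hodge index]{Divisorial Zariski decomposition and the Hodge index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Di Nezza, Floris and Trapani showed that the divisorial Zariski decomposition of a big class on a compact K\"ahler manifold is characterized by the volume of its positive part. We deduce their theorem from the Hodge index theorem, without solving a Monge-Amp\`ere equation or differentiating the volume. The argument also gives an explicit stability estimate.
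\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}
On a smooth projective surface, an effective divisor splits into a nef part, which carries all of its volume, and a rigid effective part \cite{Zar}. In higher dimension the first part can only be required to be nef in codimension one. This leads to the $\sigma$-decomposition of Nakayama \cite{N} and, for a big class $\alpha$ on a compact K\"ahler manifold, to Boucksom's divisorial Zariski decomposition \cite{Bou2}
$$\alpha=Z(\alpha)+\{N(\alpha)\}.$$
Here $N(\alpha)$ is an effective $\R$-divisor and $Z(\alpha)$ is a modified nef class with the same volume as $\alpha$.

The purpose of this note is to give a simpler proof of the following result of Di Nezza, Floris and Trapani \cite{DFT}, according to which these properties determine the decomposition.

\begin{thmM}
Suppose that a big class $\alpha$ on a compact K\"ahler manifold is written as $\alpha=\alpha_1+\alpha_2$, with $\alpha_1$ modified nef and $\alpha_2$ pseudoeffective. This is the divisorial Zariski decomposition of $\alpha$ exactly when $\vol(\alpha_1)=\vol(\alpha)$.
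\end{thmM}

\noindent The proof in \cite{DFT} rests on three theorems about Monge-Amp\`ere equations in big classes: existence of solutions, their uniqueness, and the $L^\infty$ estimate \cite[Theorems 3.1 and 4.1]{BEGZ}. For divisors on a projective variety one can instead count sections \cite{FKL}, or combine the differentiability of the volume with the positivity of restricted volumes \cite{BFJ}; see \cite[Proposition 5.3]{FL} and Boucksom's argument in \cite[Remark 2.3]{DFT}. The latter tools are now available on K\"ahler manifolds, thanks to Witt Nystr\"om \cite{WN} and Vu \cite{Vu} in divisorial directions, and to Tosatti's proof of the transcendental Morse inequality \cite{Tos}, based on the Calabi-Yau theorem, in all directions. The divisorial part of $\alpha_2$ can also be identified through the Lelong numbers of full mass currents, which are controlled by envelopes in \cite{DDL} and by transcendental Okounkov bodies in \cite{Xia}.

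We use none of these results. Our starting point is an elementary consequence of the Hodge index theorem (Lemma \ref{key}): if $H$, $A$, $B$ are nef classes in dimension $n$ such that $H^n>0$ and $A-H$, $B-A$ are pseudoeffective, then
$$(B-A)\cdot H^{n-1}\leq 4B^n\left(1-\frac{A^n}{B^n}\right)^{2^{1-n}}.$$
The constants do not depend on the manifold. We may therefore apply the inequality to nef approximations of $\alpha_1$ and $\alpha$ on higher and higher blow-ups, and pass to the limit. When the volumes agree, this shows that the pseudoeffective class $Z(\alpha)-\alpha_1$ has degree zero, so it vanishes.

Besides the Hodge index theorem, which is a linear fact, we need only the tools with which volumes and divisorial Zariski decompositions are set up in the first place: the Siu decomposition, Demailly's regularization with resolution of singularities, and the comparison of masses that makes the volume well defined. The original proof depends on all of these too, since the existence theorem of \cite{BEGZ} is reduced to the K\"ahler case by the same nef approximations.

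\vspace{2mm}
The techniques have well-known precedents. The nef approximations are the approximate Zariski decompositions of \cite{Bou1} and \cite[Proposition 1.18]{BEGZ}. The semidefinite form given by the Hodge index theorem is a standard tool for equality cases of Khovanskii-Teissier inequalities on a fixed manifold; see Luo \cite{Luo}, Dinh-Nguy\^en \cite[Section 4]{DN} and Zhang \cite{Zh}. Exchanging one factor at a time by the Cauchy-Schwarz inequality, at the price of a square root, is the cohomological analogue of an argument of B\l ocki for potentials \cite{Bl}.

\vspace{2mm}
The note is organized as follows. Section \ref{prelim} fixes notation and states the classical results that we use. Section \ref{proof} contains the proof of the Main Theorem, and Section \ref{stab} records the stability estimate that comes with it.

\section{Preliminaries}\label{prelim}
\noindent Manifolds are connected, and $(X,\omega)$ is a compact K\"ahler manifold of dimension $n$. We also write $\omega$ for the class of $\omega$. A \emph{class} is an element of $H^{1,1}(X,\R)$, and a \emph{current} is a closed real $(1,1)$-current. A class is \emph{pseudoeffective} if it contains a positive current, \emph{big} if it contains a current $T\geq\delta\omega$ with $\delta>0$, and \emph{nef} if it is a limit of K\"ahler classes.

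For classes, $\beta\leq\alpha$ means that $\alpha-\beta$ is pseudoeffective. The product of a pseudoeffective class with $n-1$ nef classes is nonnegative. Consequently, a product of $n$ nef classes is nonnegative and does not decrease when a factor is replaced by a larger nef class.

\subsection{Singularities of currents}
Given positive currents $T$ and $T'$, possibly in different classes, we call $T'$ \emph{less singular} than $T$ if their local potentials satisfy $\varphi\leq\varphi'+O(1)$. This relation is preserved by pull-back under a modification and is insensitive to smooth summands. It implies $\nu(T',D)\leq\nu(T,D)$, where $\nu(\cdot,D)$ is the generic Lelong number along a prime divisor $D$.

The Siu decomposition \cite{Siu} gives $T\geq\sum_D\nu(T,D)[D]$ for each positive current $T$. In particular, for an effective $\R$-divisor $E$,
\begin{equation}\label{siu}
[E]\ \text{less singular than}\ T\quad\Longrightarrow\quad T-[E]\geq0 .
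\end{equation}

We use Demailly's regularization theorem \cite{Dem} in the following form.

\begin{thm}[{\cite[Theorem 3.2]{DP}}]\label{reg}
Let $R$ be a positive current and $\e>0$. There are a positive current $R'\in\{R\}+\e\omega$, less singular than $R$, and a composition of blow-ups with smooth centers $\mu\colon Y\to X$, such that
$$\mu^*R'=\theta+[E]$$
with $\theta$ a smooth closed semipositive form and $E$ an effective $\R$-divisor.
\end{thm}

\noindent The class $\{\theta\}$ is nef. A decomposition of this shape persists under further pull-back, so by Hironaka's theorem one modification $\mu$, with $Y$ compact K\"ahler, can serve for two currents at once.

Each pseudoeffective class contains a positive current with \emph{minimal singularities}, that is, one which is less singular than all the others. If the class is big, its potentials are locally bounded on a nonempty Zariski open set \cite[Section 1]{BEGZ}.

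\subsection{Volume of big classes}
If a positive current $T$ has locally bounded potentials on a nonempty Zariski open set $\Omega$, we put $m(T):=\int_\Omega T^n$, where the product is that of Bedford-Taylor. This number does not depend on $\Omega$. For two such currents, expanding the product gives $m(T+T')\geq m(T)$.

\begin{thm}[{\cite[Theorem 1.16]{BEGZ}}]\label{mono}
Let $T$, $T'$ be cohomologous positive currents whose potentials are locally bounded on a nonempty Zariski open set. If $T'$ is less singular than $T$, then $m(T)\leq m(T')$.
\end{thm}

\noindent This is what makes the next definition independent of choices.

\begin{defi}
The \emph{volume} of a big class $\alpha$ is $\vol(\alpha):=m(T_{\min})>0$, where $T_{\min}\in\alpha$ has minimal singularities. A class that is not big has volume $0$.
\end{defi}

\subsection{The divisorial Zariski decomposition}
The material of this subsection is due to Boucksom \cite{Bou2}. A class is \emph{modified nef} if, for each $\e>0$, it contains a current $T_\e\geq-\e\omega$ whose generic Lelong numbers along all prime divisors vanish. The \emph{minimal multiplicity} of a big class $\alpha$ along $D$ is $\nu(\alpha,D)=\nu(T_{\min},D)$ \cite[Proposition 3.6(ii)]{Bou2}. It vanishes for all but finitely many $D$, since $T_{\min}$ has locally bounded potentials on a Zariski open set.

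\begin{defi}
For a big class $\alpha$, set $N(\alpha):=\sum_D\nu(\alpha,D)[D]$ and $Z(\alpha):=\alpha-\{N(\alpha)\}$. The \emph{divisorial Zariski decomposition} of $\alpha$ is $\alpha=Z(\alpha)+\{N(\alpha)\}$.
\end{defi}

\begin{lem}\label{easy}
Let $\alpha$ be a big class.
\begin{itemize}
\item[(i)] $Z(\alpha)$ is big and modified nef, and $\vol(Z(\alpha))=\vol(\alpha)$.
\item[(ii)] If $\beta\leq\alpha$ is big and modified nef, then $\beta\leq Z(\alpha)$.
\end{itemize}
\end{lem}

\begin{proof}
(i) If $T\in\alpha$ satisfies $T\geq\delta\omega$ with $\delta\geq0$, the Siu decomposition of $T-\delta\omega$ gives
\begin{equation}\label{subtract}
T-N(\alpha)\geq\delta\omega .
\end{equation}
Hence $Z(\alpha)$ is big, and $T\mapsto T-N(\alpha)$ is a bijection between the positive currents in $\alpha$ and those in $Z(\alpha)$. Thus $T_{\min}-N(\alpha)$ has minimal singularities in $Z(\alpha)$. Its generic Lelong numbers vanish, and it equals $T_{\min}$ outside a divisor. This gives the other two claims.

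(ii) Choose $K\in\beta$ with $K\geq\delta\omega$, $\delta>0$, and $T_\e\in\beta$ as in the definition of a modified nef class. The positive currents $(\delta T_\e+\e K)/(\delta+\e)\in\beta$ show, as $\e\to0$, that $\nu(\beta,D)=0$ for all $D$. Let $S_{\min}\in\beta$ have minimal singularities and let $\tau\in\alpha-\beta$ be positive. Then
$$\nu(\tau,D)=\nu(S_{\min}+\tau,D)\geq\nu(\alpha,D)$$
for all $D$, so $\tau-N(\alpha)$ is a positive current in $Z(\alpha)-\beta$.
\end{proof}

\subsection{The Hodge index theorem}
We need the classical mixed version.

\begin{thm}[\cite{Gr}, \cite{DN}]\label{hodge}
Let $A,A_1,\dots,A_{n-2}$ be nef classes on a compact K\"ahler manifold of dimension $n\geq2$, and set $q(\xi,\eta):=\xi\cdot\eta\cdot A_1\cdots A_{n-2}$. Every real $(1,1)$-class $\xi$ satisfies
$$q(\xi,\xi)\,q(A,A)\leq q(\xi,A)^2.$$
\end{thm}

\begin{rem}
Let us recall why no nonlinear equation is involved. By continuity we may assume that $A$ and the $A_i$ contain K\"ahler forms $\kappa$ and $\kappa_i$; put $\Theta=\kappa_1\wedge\dots\wedge\kappa_{n-2}$. Adding a multiple of $A$ to $\xi$, we may assume that $q(\xi,A)=0$. The linear operator $u\mapsto dd^cu\wedge\kappa\wedge\Theta$ is elliptic and symmetric, and its kernel consists of the constants. Its image therefore consists of the top degree forms with integral zero, so $\xi$ contains a smooth form $\gamma$ with $\gamma\wedge\kappa\wedge\Theta=0$. Alexandrov's inequality for mixed discriminants gives $\gamma^2\wedge\Theta\leq0$ at each point, whence $q(\xi,\xi)\leq0$.
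\end{rem}

\section{Proof of the Main Theorem}\label{proof}
We first treat nef classes.

\begin{lem}\label{key}
Let $H\leq A\leq B$ be nef classes on a compact K\"ahler manifold of dimension $n$, with $H^n>0$. Then
$$(B-A)\cdot H^{n-1}\leq4B^n\left(1-\frac{A^n}{B^n}\right)^{2^{1-n}}.$$
\end{lem}

\begin{proof}
Set $G:=B-A$, $V:=B^n$ and
$$x_k:=G\cdot A^{n-1-k}\cdot H^k,\qquad 0\leq k\leq n-1.$$
Then $0\leq x_k\leq V$ and $x_0=B\cdot A^{n-1}-A^n\leq V-A^n$. It suffices to prove that
\begin{equation}\label{step}
x_{k+1}\leq2\sqrt{Vx_k},\qquad 0\leq k\leq n-2.
\end{equation}
Indeed, this reads $x_{k+1}/(4V)\leq\sqrt{x_k/(4V)}$, so that $x_{n-1}\leq4V(x_0/(4V))^{2^{1-n}}$.

Fix $k$, and put $q(\xi,\eta):=\xi\cdot\eta\cdot A^{n-2-k}\cdot H^k$ and $a:=q(A,A)\geq H^n>0$. By Theorem \ref{hodge}, the symmetric bilinear form
$$p(\xi,\eta):=\frac{q(\xi,A)\,q(\eta,A)}{a}-q(\xi,\eta)$$
is positive semidefinite. From $q(H,H)\geq0$ and $0\leq q(H,A)\leq a$ we get $p(H,H)\leq a$. Since $G$ is pseudoeffective and $B$ is nef, we have $q(G,G)=q(G,B)-x_k\geq-x_k$. As $x_k+a=q(B,A)\leq V$, it follows that
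$$p(G,G)\leq\frac{x_k^2}{a}+x_k\leq\frac{Vx_k}{a}.$$
The Cauchy-Schwarz inequality for $p$ now gives
$$x_{k+1}=q(G,H)=\frac{q(H,A)}{a}\,x_k-p(G,H)\leq x_k+\sqrt{Vx_k}\leq2\sqrt{Vx_k},$$
which is (\ref{step}).
\end{proof}

Regularization carries the inequality over to big classes.

\begin{pro}\label{big}
Let $\beta\leq\alpha$ be classes on $(X,\omega)$ such that $\beta-\omega$ is big. Then
$$(Z(\alpha)-\beta)\cdot\omega^{n-1}\leq4\vol(\alpha)\left(1-\frac{\vol(\beta)}{\vol(\alpha)}\right)^{2^{1-n}}.$$
\end{pro}

\begin{proof}
Fix $\e>0$, and apply Theorem \ref{reg} to currents with minimal singularities in $\beta$ and in $\alpha+\e\omega$. We obtain positive currents
\begin{itemize}
\item $S\in\beta+\e\omega$, less singular than every positive current in $\beta$,
\item $T\in\alpha+2\e\omega$, less singular than every positive current in $\alpha+\e\omega$,
\end{itemize}
and a modification $\mu\colon Y\to X$, with $Y$ compact K\"ahler, such that
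$$\mu^*S=\theta_A+[E],\qquad\mu^*T=\theta_B+[F].$$
Here $\theta_A$, $\theta_B$ are smooth and semipositive, and $E$, $F$ are effective. We shall apply Lemma \ref{key} to the nef classes $H:=\mu^*\omega$, $A:=\{\theta_A\}$ and $B:=\{\theta_B\}$. Note that $H^n=\omega^n>0$.

\vspace{2mm}
\noindent\emph{Step 1: $H\leq A\leq B$.} Choose positive currents $\sigma\in\beta-\omega$ and $\tau\in\alpha-\beta$. Then $S$ is less singular than $\omega+\sigma$, and $T$ is less singular than $S+\tau$. Pulling back and discarding smooth forms, we see that $[E]$ is less singular than $\mu^*\sigma$, and $[F]$ is less singular than $[E]+\mu^*\tau$. By (\ref{siu}), the classes
$$A-H=\e H+\{\mu^*\sigma-[E]\},\qquad B-A=\e H+\{[E]+\mu^*\tau-[F]\}$$
are pseudoeffective.

\vspace{2mm}
\noindent\emph{Step 2: volumes.} Outside proper analytic subsets, $\mu$ identifies $S$ with $\theta_A$ and $T$ with $\theta_B$. Let $S_{\min}\in\beta$ and $K\in\alpha-\omega$ have minimal singularities in these big classes. Since $T+2\e K\in(1+2\e)\alpha$, Theorem \ref{mono} gives
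\begin{align*}
A^n&=m(S)\geq m(S_{\min}+\e\omega)\geq\vol(\beta),\\
B^n&=m(T)\leq m(T+2\e K)\leq(1+2\e)^n\vol(\alpha)=:V_\e .
\end{align*}

\noindent\emph{Step 3: degrees.} Let $T_{\min}\in\alpha$ have minimal singularities. The map $\mu$ is an isomorphism over the general point of any prime divisor $D\subset X$, so the coefficient of $D$ in $\mu_*F$ is
$$\nu(T,D)\leq\nu(T_{\min}+\e\omega,D)=\nu(\alpha,D).$$
Hence $\mu_*B=\alpha+2\e\omega-\{\mu_*F\}\geq Z(\alpha)+2\e\omega$, while $\mu_*A\leq\beta+\e\omega$. By the projection formula,
$$(Z(\alpha)-\beta)\cdot\omega^{n-1}\leq(B-A)\cdot H^{n-1}.$$

\vspace{2mm}
The bound in Lemma \ref{key} increases with $B^n$ and decreases with $A^n$. The three steps therefore yield
$$(Z(\alpha)-\beta)\cdot\omega^{n-1}\leq4V_\e\left(1-\frac{\vol(\beta)}{V_\e}\right)^{2^{1-n}},$$
and we let $\e\to0$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
If $\alpha_1=Z(\alpha)$, the volumes agree by Lemma \ref{easy}(i).

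Conversely, suppose that $\vol(\alpha_1)=\vol(\alpha)$. This number is positive, so $\alpha_1$ is big, and we can choose a K\"ahler form $\omega$ so small that $\alpha_1-\omega$ is big. By Lemma \ref{easy}(ii), the class $Z(\alpha)-\alpha_1$ contains a positive current $R$. Proposition \ref{big} with $\beta=\alpha_1$ gives $\int_XR\wedge\omega^{n-1}\leq0$, so $R=0$. Thus $\alpha_1=Z(\alpha)$ and $\alpha_2=\{N(\alpha)\}$.
\end{proof}

\section{Classes with almost equal volumes}\label{stab}
The same estimate shows that comparable classes with close volumes have close positive parts.

\begin{thm}\label{stability}
Let $\beta\leq\alpha$ be classes on $(X,\omega)$ such that $\beta-\omega$ is big. Then $Z(\beta)\leq Z(\alpha)$ and
$$(Z(\alpha)-Z(\beta))\cdot\omega^{n-1}\leq4\vol(\alpha)\left(1-\frac{\vol(\beta)}{\vol(\alpha)}\right)^{2^{1-n}}.$$
\end{thm}

\begin{proof}
Since $Z(\beta)\leq\beta\leq\alpha$, Lemma \ref{easy} gives $Z(\beta)\leq Z(\alpha)$ and $\vol(Z(\beta))=\vol(\beta)$. The class $\beta$ contains a current $T\geq\delta\omega$ with $\delta>1$, so $Z(\beta)-\omega$ is big by (\ref{subtract}). It remains to apply Proposition \ref{big} to $Z(\beta)\leq\alpha$.
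\end{proof}

\begin{rem}
Let $X$ be the blow-up of $\mathbb{P}^n$ at a point, $n\geq2$, with exceptional divisor $E$, and let $\alpha$ be the pull-back of the hyperplane class. For small $t>0$ the class $\beta=\alpha-t\{E\}$ is K\"ahler, and
$$Z(\alpha)-Z(\beta)=t\{E\},\qquad\vol(\alpha)-\vol(\beta)=t^n.$$
So no exponent larger than $1/n$ is possible in Theorem \ref{stability}, and ours is optimal on surfaces. We do not claim optimality for $n\geq3$. For the related problem of bounding the Lelong number along a single divisor by the loss of mass, Xia \cite{Xia} obtains the exponent $1/n$.
\end{rem}

\end{document}
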